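# The Hartle–Hawking–Israel state for fermions and the necessity of a wedge reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Dirac field on a spacetime with a bifurcate Killing horizon has an invariant Hadamard state. If the Killing field is time-like in both exterior regions, such a state exists if and only if the two exteriors give the same response to waves sent from the horizon. The state is then unique, pure and thermal. For static black holes and massive fields, the condition holds exactly when the exteriors are mirror images of each other. On Kerr spacetime there is no invariant Hadamard state, but there is a unique invariant state which is Hadamard inside the speed-of-light surface. We also prove the conjecture of Kay and Lupo that the Klein–Gordon field has no invariant Hadamard state on Kruskal spacetime in a box.

## 1. Introduction and summary

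### 1.1. Introduction

A black hole in equilibrium with its radiation should be described by a state which is invariant under the Killing flow generating the horizon and regular across that horizon. Such a state was proposed by Hartle–Hawking [HH] and Israel [I].

For the Klein–Gordon field, Kay–Wald [KW] proved that an invariant quasi-free Hadamard state is unique on a subalgebra determined by horizon data. They left its existence open. It was established by Sanders [S] for static black holes and by Gérard [G] for stationary ones. Both proofs use Wick rotation. Both assume a *wedge reflection*, that is, an isometry which exchanges the two exterior regions.

To our knowledge, two basic questions have remained open.

1. Does the Hartle–Hawking–Israel state exist for fermions? On Kerr spacetime, the non-existence argument of [KW] relies on superradiance and does not apply to them. A candidate state was studied numerically in [CDNOW].
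2. Is the wedge reflection necessary? The simplest test case is a Schwarzschild black hole with a reflecting wall in one exterior region. Kay–Lupo [KL] conjectured that it has no invariant Hadamard state.

We address both with a method that Gérard–Häfner–Wrochna [GHW] introduced for the Unruh state. They test the Hadamard condition on individual square-integrable solutions. In the exterior they control these solutions by functional calculus of Killing generators, and elsewhere by traces on a horizon.

### 1.2. Main results

Let $X$ be a Killing field with bifurcation surface $B$, surface gravity $\kappa$ and exterior wedges $R$, $L$. The precise hypotheses (H1), (H2) are in Subsect. 2.1. We call the spacetime *stationary* if $X$ is time-like in $R\cup L$, and *static* if in addition $X$ is orthogonal to a Cauchy surface through $B$. No assumption is made on the behaviour at infinity.

A square-integrable solution of the Dirac equation in $R$ has traces on the future and past horizons of $R$. These define a bounded operator $T_R$, and similarly $T_L$, with values in one and the same Hilbert space (Subsect. 3.1). We set
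$$M_{\rm reg}=J(B)\cup\{x\in R: X\text{ is future time-like}\}\cup\{x\in L: X\text{ is past time-like}\},$$
where $J(B)=J^+(B)\cup J^-(B)$. This is an open neighbourhood of $J(B)$.

**Theorem 1.1.** *Assume* (H1), (H2) *and consider the Dirac field of mass $m\ge0$.*

1. *There exists an $X$-invariant state which is Hadamard near $B$ if and only if*
$$T_RT_R^*=T_LT_L^*.\tag{1.1}$$
*This condition holds if there is a wedge reflection.*
2. *Such a state is unique on the full* CAR *algebra. It is pure and quasi-free, and its restrictions to $R$ and $L$ are thermal at temperature $\kappa/2\pi$.*
3. *It is Hadamard on $M_{\rm reg}$, hence on all of $M$ in the stationary case. It is not Hadamard near any point of $R\cup L$ at which $X$ is space-like.*

**Theorem 1.2.** *Assume that the spacetime is static. If $m>0$, an $X$-invariant Hadamard state exists if and only if there is a wedge reflection. If $m=0$, the existence of such a state implies that $R$ and $L$ are conformally isometric.*

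**Corollary 1.3.** *On the Kerr–Kruskal spacetime with $0<|a|<M$, and for any $m\ge0$, no Hadamard state of the Dirac field is invariant under the horizon Killing field. Exactly one invariant state is Hadamard near $B$. It is Hadamard on the horizons, in both interior regions and inside the speed-of-light surfaces, and nowhere outside those surfaces.*

**Theorem 1.4** (cf. Theorem 6.1). *The Kay–Lupo conjecture is true. On Kruskal spacetime with a Dirichlet wall at constant radius in one wedge, the Klein–Gordon field of mass $m\ge 0$ has no invariant state which is Hadamard near $B$.*

The existence proof uses both long horizons. Traces on one horizon give no information along its own generators, which is why the Unruh state of [GHW] is expected to be singular there. These generators, however, cross the other horizon transversally. So it suffices to have positive-frequency traces on both.

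Conversely, invariance and the Hadamard condition force the traces on both horizons to have exactly positive frequency. These two requirements are compatible precisely when (1.1) holds. In the static case we recover the geometry of a wedge from the operator $T_RT_R^*$.

We do not prove the geometric converse of Theorem 1.2 for non-static black holes. There the criterion remains (1.1).

### 1.3. Physical interpretation

The operator $T_RT_R^*$ records which part of a wave emitted from the past horizon of $R$ falls back into the future horizon. Regularity at one horizon fixes the entanglement between the two exteriors completely. Regularity at the other horizon fixes it a second time, after the waves have been scattered. Equilibrium therefore requires that both exteriors scatter in the same way. By Theorem 1.2, an arbitrarily small static deformation of one exterior, however far from the horizon, destroys the equilibrium state of a massive field unless it leaves the exteriors mirror images.

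### 1.4. Bibliographical remarks

Lemmas 2.1, 2.2, 3.2 and A.1 are variants of [GHW, Thm. 4.3, Lem. 8.6, Prop. E.5, Lem. D.1]. Related wavefront set arguments go back to [SV, SVW]. For later work on the Unruh state on Kerr spacetime see [HK1, HK2].

The use of scaling on the horizon is due to Kay–Wald [KW], and formula (4.3) is a fermionic version of Kay's double KMS state [K2]. That thermal states fail to be Hadamard where the Killing field is space-like was shown by Pinamonti–Sanders–Verch [PSV].

Kay–Lupo [KL] proved the analogue of their conjecture for the massless field in two-dimensional Minkowski space. A Hadamard condition for Dirichlet boundaries was recently formulated in [CS]. Theorem 1.4 does not depend on such a choice, since it uses the condition only near $B$.

The weight in Lemma 3.3 is modelled on Ionescu–Klainerman [IK]. Section 5 follows Belishev's boundary control method [B, KKL], including its use of function algebras. The method was applied to radiation fields on asymptotically hyperbolic manifolds by Sá Barreto [SB] and to Dirac operators by Kurylev–Lassas [KuL].

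### 1.5. Structure of the paper

Section 2 fixes the setting and Section 3 studies traces on the horizons. Theorem 1.1 and Corollary 1.3 are proved in Section 4, Theorem 1.2 in Section 5 and Theorem 1.4 in Section 6. The appendices contain a Mellin transform computation and the unique continuation theorems that we use.

## 2. The Dirac equation on spacetimes with a bifurcate Killing horizon

### 2.1. Geometry

Let $(M,g)$ be a connected, four-dimensional, globally hyperbolic spin spacetime of signature $(-,+,+,+)$.

**(H1)** $X\not\equiv0$ is a complete Killing field which vanishes on a compact connected surface $B$. This surface lies in a smooth space-like Cauchy surface $\Sigma$, and $\Sigma\setminus B$ has two components $\Sigma_R$, $\Sigma_L$.

The wedges $R$, $L$ are the Cauchy developments of $\Sigma_R$, $\Sigma_L$. They are the components of $M\setminus J(B)$, so the flow $\Phi_t$ of $X$ preserves them.

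**(H2)** For each $x\in R\cup L$ there is a complete Killing field which is tangent to $B$ and time-like at $x$.

This is automatic in the stationary case.

Let $l,n$ be the future null normals of $B$ such that $e_0=l+n$ is the unit normal of $\Sigma$ and $e_1=l-n$ points into $\Sigma_R$. Thus $g(l,n)=-\frac12$. Since $\nabla X$ is parallel along $B$, the flow multiplies $l$ by $e^{\kappa t}$ and $n$ by $e^{-\kappa t}$ for a constant $\kappa\ne0$. We name the wedges so that $\kappa>0$.

Near $B$ we use the coordinates $(U,V,y)\mapsto\exp_y(Un+Vl)$, $y\in B$. In them,
$$\Phi_t(U,V,y)=(e^{-\kappa t}U,e^{\kappa t}V,y),\qquad R=\{U<0<V\},\qquad L=\{V<0<U\}.$$
The horizons are $\mathscr H_l=\{\exp_y(Vl):V\in\mathbb R\}$ and $\mathscr H_n=\{\exp_y(Un):U\in\mathbb R\}$. They contain $\partial J^\pm(B)$, and the flow moves any of their points arbitrarily close to $B$.

Near $B$ we have $g(X,X)=\kappa^2UV+O(|UV|^{3/2})$. Indeed, this is clear for $|U|=|V|$, and both sides are invariant. Hence $M_{\rm reg}$ is open.

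### 2.2. $L^2$ solutions

Let $\mathcal S$ be the spinor bundle, with Clifford multiplication $\gamma(\xi)^2=g(\xi,\xi)$ and parallel indefinite Hermitian form $\langle\cdot,\cdot\rangle$. The operators $\gamma(\xi)$ are antisymmetric, and $i\langle\cdot,\gamma(\xi)\cdot\rangle>0$ for future time-like $\xi$. The Dirac operator is $D=\gamma^a\nabla_a+m$. The operator $(\gamma^a\nabla_a-m)D$ has scalar principal symbol, so singularities propagate along null bicharacteristics.

The current $i\langle\phi,\gamma^a\phi\rangle$ of a solution is conserved. Its flux through $\Sigma$ defines a scalar product $(\cdot|\cdot)$ on space-compact solutions. The completion $\mathcal H\simeq L^2(\Sigma;\mathcal S)$ embeds continuously in $L^2_{\rm loc}(M;\mathcal S)$. We have $\mathcal H=\mathcal H_R\oplus\mathcal H_L$, where $\mathcal H_R$ consists of the solutions vanishing in $L$, and conversely.

The lift $\hat\Phi_t$ of the flow defines a unitary group
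$$(e^{itH}\phi)(x)=\hat\Phi_t^{-1}\phi(\Phi_tx),$$
see [GHW, Prop. 3.5]. It preserves the splitting, and we write $H=H_R\oplus H_L$.

### 2.3. Hadamard states

For a test spinor $v$, let $Gv\in\mathcal H$ be defined by $(Gv|\phi)=\int_M\langle v,\phi\rangle\,d{\rm vol}$. Up to a constant, $G$ is the causal propagator.

Any state on the CAR algebra of $\mathcal H$ has covariances $C^\pm\ge0$ with $C^++C^-=\mathbf 1$, and two-point functions $\Lambda^\pm(v,v')=(Gv|C^\pm Gv')$. If the state is invariant, $C^\pm$ commute with $H$. If $C^+$ is a projection, the state is necessarily the associated pure Fock state, because its GNS vector is killed by all annihilation operators.

Let $\mathcal N^\pm$ be the set of null covectors $\xi\neq0$ with $\pm\xi\cdot e>0$ for future time-like $e$. A state is *Hadamard on an open set* $O$ if ${\rm WF}'(\Lambda^\pm)\subset\mathcal N^\pm\times\mathcal N^\pm$ over $O\times O$. In that case, for $v\in C_c^\infty(O;\mathcal S)$ and real $S$ with $dS\in\mathcal N^\mp$ on ${\rm supp}\,v$,
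$$\|(C^\pm)^{1/2}G(e^{i\lambda S}v)\|=O(\lambda^{-\infty}),\qquad\lambda\to+\infty.\tag{2.1}$$

**Lemma 2.1.** *A state is Hadamard on $O$ if and only if ${\rm WF}((C^\pm)^{1/2}\phi)\subset\mathcal N^\pm$ over $O$ for all $\phi\in\mathcal H$.*

**Proof.** We have
$$\Lambda^\pm(v,v)^{1/2}=\sup_{\|\phi\|=1}\Big|\int\langle v,(C^\pm)^{1/2}\phi\rangle\, d{\rm vol}\Big|.$$
Taking oscillatory $v$ shows that the condition is necessary.

Suppose it holds. By the uniform boundedness principle, $\Lambda^\pm(v,v)$ decays rapidly for $v=e^{i\xi\cdot x}v_0$, with $\xi$ in any closed cone that avoids $\mathcal N^\pm$ over ${\rm supp}\,v_0$. By the Cauchy–Schwarz inequality, ${\rm WF}'(\Lambda^\pm)\subset(\mathcal N^\pm\cup o)^2$, where $o$ is the zero section. The two wavefront sets are therefore disjoint. Each is thus contained in that of $\Lambda^++\Lambda^-$, which is the causal propagator up to a constant. In the latter, both covectors are non-zero. ∎

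**Lemma 2.2.** *Let $f$ be a bounded Borel function which decays rapidly at $\mp\infty$. Then ${\rm WF}(f(H)\phi)\subset\{\pm\xi\cdot X\ge0\}$ for all $\phi\in\mathcal H$.*

**Proof.** Near a point where $X\ne0$, use coordinates $(t,z)$ with $X=\partial_t$ and an invariant frame. Let $\chi_1(t),\chi_2(t),\chi_3(z)$ be non-negative bump functions. The Fourier transform of $(\chi_1*\chi_2)\chi_3f(H)\phi$ at $(\tau,\zeta)$ equals that of $\chi_2\chi_3\,\hat\chi_1(\tau-H)f(H)\phi$. It is bounded by a constant times $\|\hat\chi_1(\tau-H)f(H)\|$, which decays rapidly as $\tau\to\mp\infty$. ∎

### 2.4. Wedge reflections

**Definition 2.3.** A *wedge reflection* is an isometry $\iota:R\to L$ with the following properties.

1. $\iota_*X=X$, and $\iota(U,V,y)=(-U,-V,y)$ near $B$.
2. It is covered by a parallel isomorphism $\hat\iota:\mathcal S|_R\to\mathcal S|_L$ with $\hat\iota\,\gamma(\xi)=\gamma(\iota_*\xi)\,\hat\iota$.

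The maps satisfying the last identity form a flat line bundle over $R$. So the second property is automatic if $R$ is simply connected.

## 3. Traces on the horizons

### 3.1. The trace operators

Over $B$ we have the complementary projections
$$p_l=-\gamma(n)\gamma(l),\qquad p_n=-\gamma(l)\gamma(n),$$
and we set $\sigma=p_l-p_n$. The form $i\langle\cdot,\gamma(l)\cdot\rangle$ has kernel ${\rm Ran}\,p_n$ and is positive definite on ${\rm Ran}\,p_l$. Let $\mathfrak h_l=L^2(B;{\rm Ran}\,p_l)$ with this form, and define $\mathfrak h_n$ in the same way.

For a smooth solution $\phi$, we transport $\phi(\exp_yVl)$ parallelly back to $y$ and apply $p_l$. The result is denoted by $T_l\phi(V,y)$. We define $T_n\phi(U,y)$ similarly. By dilation invariance, the area element of the cuts $\{V={\rm const}\}$ of $\mathscr H_l$ does not depend on $V$. Hence the squared norm of $T_l\phi$ in $L^2(\mathbb R;\mathfrak h_l)$ is the flux of the current through $\mathscr H_l$.

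Let $A$ be the generator of dilations, $e^{isA}f(x)=e^{s/2}f(e^sx)$.

**Proposition 3.1.** *The maps $T_l$, $T_n$ extend to bounded operators on $\mathcal H$, and*
$$T_le^{itH}=e^{it\kappa A}T_l,\qquad T_ne^{itH}=e^{-it\kappa A}T_n.\tag{3.1}$$
*If $\phi\in\mathcal H_R$, then $T_l\phi$ is supported in $V\ge0$ and $T_n\phi$ in $U\le0$. For $\mathc H_L$ the inequalities are reversed.*

**Proof.** The map $\hat\Phi_t$ commutes with parallel transport. Over $B$ it is the lift $e^{-\kappa t\sigma/2}$ of the boost. This gives (3.1) for smooth solutions.

For small $\epsilon$, consider the region bounded by $\Sigma_R$, by $\{U=0,\ 0\le V\le\epsilon\}$ and by the space-like hypersurface $\{V+U/2=\epsilon\}$. Current conservation in this region shows that the flux through the null side is at most $\|\phi_R\|^2$, where $\phi_R$ is the $\mathcal H_R$ component of $\phi$. Applying this to $e^{itH}\phi$ and letting $t\to\infty$ gives $\|\mathbf 1_{V>0}T_l\phi\|\le\|\phi_R\|$. The other three half-horizons are treated in the same way. ∎

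We now set
$$\mathfrak K=L^2(\mathbb R^+;\mathfrak h_l)\oplus L^2(\mathbb R^+;\mathfrak h_n),\qquad \mathsf a=A\oplus(-A).$$
We define $T_R:\mathcal H_R\to\mathfrak K$ and $T_L:\mathcal H_L\to\mathfrak K$ by
$$T_R\phi(x)=\big(T_l\phi(x),\,T_n\phi(-x)\big),\qquad T_L\phi(x)=\big(T_l\phi(-x),\,-T_n\phi(x)\big),\qquad x>0.\tag{3.2}$$
Both operators intertwine $e^{itH}$ with $e^{it\kappa\mathsf a}$.

### 3.2. Wavefront set estimates

Let $P^\pm=\mathbf 1_{\mathbb R^\pm}(i^{-1}\partial)$, acting in the variable $V$ or $U$.

**Lemma 3.2.** *Let $\phi\in\mathcal H$ satisfy $T_l\phi\in{\rm Ran}\,P^\pm$ and $T_n\phi\in{\rm Ran}\,P^\pm$. Then ${\rm WF}(\phi)\subset\mathcal N^\pm$ over $J(B)$.*

**Proof.** We treat the upper sign. A null geodesic which meets $J(B)$ meets a horizon. If it is tangent to that horizon, it is a generator, and it crosses the other horizon transversally at $B$. So it suffices to consider a point $q=(x,\xi)\in\mathcal N^-$ whose geodesic crosses, say, $\mathscr H_l$ transversally at $x$. Then $\xi\cdot\partial_V<0$. Using the flow, we may assume that $x$ is close to $B$.

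Near $x$ we have
$$D(\mathbf 1_{U>0}\phi)=\delta(U)\gamma(dU)\phi.\tag{3.3}$$
On $\mathscr H_l$, the covector $dU$ is proportional to the generator. So the right-hand side is a smooth bundle map applied to $\delta(U)\otimes T_l\phi$. By density, (3.3) holds in this sense for all $\phi\in\mathcal H$.

By hypothesis, the wavefront set of the right-hand side lies in $\{\xi\cdot\partial_V\ge0\}$, so it does not contain $q$. The bicharacteristic through $q$ enters $\{U<0\}$, where $\mathbf 1_{U>0}\phi$ vanishes. By propagation of singularities, $\mathbf 1_{U>0}\phi$ is regular along this bicharacteristic near $q$. Hence $\phi$ is regular along its part in $\{U>0\}$, and therefore along all of it. ∎

### 3.3. Unique continuation

We state the results for $R$; they hold equally for $L$. We write $x_s(y)=\exp_y(se_1)$.

**Lemma 3.3.** *Let $\Gamma\subset B$ be open and $\rho\in\mathbb R$. Suppose that $\phi\in\mathcal H_R$ and $T_R\phi=0$ on $]0,e^{\kappa\rho}[\times\Gamma$. Let $y_0\in\Gamma$ and $\rho'<\rho$. Then, for all small $s>0$, $\phi$ vanishes near the curve*
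$$\{\Phi_tx_s(y_0):|t|\le\rho'-\kappa^{-1}\log s\}.$$
*Moreover, all elements of ${\rm Ker}\,T_R$ vanish on a common non-empty open subset of $R$.*

**Proof.** *Step 1.* Suppose first that $T_R\phi=0$ on $]0,\epsilon[\times\Gamma$, with $\epsilon$ small depending on $y_0$ and $\Gamma$. Take normal coordinates on $B$ centred at $y_0$, and put $(u,w,z)=\epsilon^{-1}(-U,V,y)$. As $\epsilon\to0$, the metric $\epsilon^{-2}g$ converges smoothly on bounded sets to $du\,dw+dz^2$. Let
$$f=(1+u)(1+w)+\tfrac12|z|^2,\qquad Z=\{u,w\ge0,\ f<2\}.$$

For the limit metric, $df$ is space-like on $\overline Z$, and along null geodesics
$$\ddot f=2\dot u\dot w+|\dot z|^2=-|\dot z|^2.$$
A null vector with $\dot z=0$ has $\dot u\dot w=0$, so it is not tangent to a level set of $f$. Thus $\ddot f<0$ along every null geodesic at a point of tangency in $\overline Z$. By compactness, both properties persist for small $\epsilon$.

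Let $\psi=\mathbf 1_R\phi$. As in (3.3), $D\psi$ is expressed through $T_R\phi$. Since $u,w<1$ on $Z$, we have $D\psi=0$ near $Z$.

Suppose that ${\rm supp}\,\psi$ meets $Z$. Let $x_0$ minimize $f$ on ${\rm supp}\,\psi\cap \overline Z$. Then $x_0\in Z$, and $\psi$ vanishes in $\{f<f(x_0)\}$ near $x_0$. Every null geodesic through $x_0$ enters this set, so $\psi$ is smooth near $x_0$ by propagation of singularities. By (U1) in Appendix B, $\psi$ vanishes near $x_0$, which is a contradiction.

Hence $\psi$ vanishes near $Z$. This proves the last assertion. It also shows that $\psi$ vanishes near the segments $0\le V<\epsilon$ and $-\epsilon<U\le0$ of the two generators through $y_0$.

*Step 2.* In general, take $\epsilon\le e^{\kappa\rho}$ and apply Step 1 to $e^{\pm itH}\phi$, where $\epsilon e^{\kappa t}=e^{\kappa\rho}$. We find that $\mathbf 1_R\phi$ vanishes near the segments $0\le V<e^{\kappa\rho}$ and $-e^{\kappa\rho}<U\le0$ of the same generators. The curve in the statement consists of the points $\exp_{y_0}(Un+Vl)$ with $-UV=s^2$ and $0<-U,V\le e^{\kappa\rho'}$. As $s\to0$, it converges to a compact part of these two segments. ∎

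**Proposition 3.4.** *Under* (H2), *$T_R$ and $T_L$ are injective.*

**Proof.** Let $O$ be the largest open subset of $R$ on which all elements of ${\rm Ker}\,T_R$ vanish. It is non-empty by Lemma 3.3.

Suppose that $x\in R\cap\partial O$, and let $Y$ be a Killing field as in (H2). Its flow preserves $R$ and the half-horizons, hence the flux $\|T_R\phi\|^2$. So it preserves ${\rm Ker}\,T_R$ and $O$. In coordinates $(t,z)$ near $x$ with $Y=\partial_t$, the set $O$ has the form $\{z\in O'\}$. Choose a small ball in $O'$ whose boundary touches $\partial O'$ at a point $z_1$.

Averages of elements of ${\rm Ker}\,T_R$ along the flow of $Y$ are dense in ${\rm Ker}\,T_R$. They are smooth where $Y$ is time-like, because their wavefront sets lie in $\{\xi\cdot Y=0\}$. By (U2), applied to the cylinder over the ball, they all vanish in a fixed neighbourhood of $(0,z_1)$. This contradicts $z_1\in\partial O'$. Since $R$ is connected, $O=R$. ∎

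## 4. The Hartle–Hawking–Israel state

### 4.1. Traces of an invariant Hadamard state

**Proposition 4.1.** *If a state is invariant and Hadamard near $B$, then*
$$T_lC^+=P^+T_l,\qquad T_nC^+=P^+T_n.\tag{4.1}$$

**Proof.** We show that $(C^+)^{1/2}T_l^*P^-=0$. The same argument applies with the signs or the horizons exchanged. Taking adjoints then gives $P^-T_lC^+=0=P^+T_lC^-$, so that $T_lC^+=P^+T_lC^+=P^+T_l$.

*Step 1: scaling.* The functions $f=\varphi(V)e(y)$, with $e$ smooth and $\hat\varphi\in C_c^\infty(]-\infty,0[)$, are total in ${\rm Ran}\,P^-$. Put $f_\lambda=\lambda^{1/2}\varphi(\lambda V)e(y)$, and let $\zeta(V)$ be a cutoff with small support which equals $1$ near $0$. By invariance and (3.1),
$$\|(C^+)^{1/2}T_l^*f\|=\|(C^+)^{1/2}T_l^*f_\lambda\|=\lim_{\lambda\to\infty}\|(C^+)^{1/2}T_l^*\zeta f_\lambda\|.\tag{4.2}$$

*Step 2: moving off the horizon.* Near $B$, solve the eikonal equation $g^{-1}(d\tilde V,d\tilde V)=0$ with $\tilde V=V$ on $\mathscr H_l$. This problem is non-characteristic, because $g^{UU}=0$ and $g^{UV}\ne0$ on $\mathscr H_l$. We have $d\tilde V\in\mathcal N^+$.

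Use the coordinates $(U,\tilde V,y)$ and trivialize $\mathcal S$ along the $U$-lines. Multiplying the equation $D\psi=0$ by $\gamma(d\tilde V)$ removes the derivative $\partial_{\tilde V}$. Thus
$$\partial_U\big(\gamma(d\tilde V)\gamma(dU)\psi\big)=Q\psi,$$
where $Q$ is of first order and differentiates only in $y$.

On $\mathscr H_l$ we have $\gamma(dU)\gamma(d\tilde V)\gamma(dU)=2g^{-1}(dU,d\tilde V)\gamma(dU)$. Hence $\gamma(d\tilde V)\gamma(dU)\psi$ determines $T_l\psi$. So there is a smooth compactly supported $e'(\tilde V,y)$, independent of $\lambda$, such that $(\zeta f_\lambda|T_l\psi)=I(0)$, where
$$I(U)=\int\lambda^{1/2}\,\overline{\varphi(\lambda\tilde V)}\,\big\langle e',\gamma(d\tilde V)\gamma(dU)\psi\big\rangle\,d\tilde V\,dy.$$
After an integration by parts in $y$, we get $|I'(U)|\le c\|\psi(U,\cdot)\|_{L^2}$, with a local $L^2$ norm and $c$ independent of $\lambda$.

Let $\theta_\epsilon\ge0$ be smooth, with integral one and support in $]0,\epsilon[$. Then
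$$\Big|I(0)-\int\theta_\epsilon I\,dU\Big|\le c\sqrt\epsilon\,\|\psi\|.$$
The integral equals $(Gv_\lambda|\psi)$ with $v_\lambda=\lambda^{1/2}\varphi(\lambda\tilde V)v^\epsilon$, where $v^\epsilon$ is a test spinor independent of $\lambda$. Therefore
$$\|T_l^*\zeta f_\lambda-Gv_\lambda\|\le c\sqrt\epsilon\qquad\text{for all }\lambda\ge1.$$

*Step 3: conclusion.* The spinor $v_\lambda$ is a superposition of the spinors $\lambda^{1/2}e^{i\lambda\xi\tilde V}v^\epsilon$, with $\xi$ in a compact subset of $]-\infty,0[$. By (2.1), $(C^+)^{1/2}Gv_\lambda\to0$. So (4.2) is at most $c\sqrt\epsilon$ for every $\epsilon>0$. ∎

### 4.2. Proof of Theorem 1.1

Let $T=T_R\oplus T_L:\mathcal H\to\mathfrak K\oplus\mathfrak K$ and
$$\Pi(\lambda)=\frac1{2\cosh\pi\lambda}\begin{pmatrix}e^{\pi\lambda}&i\\-i&e^{-\pi\lambda}\end{pmatrix}.$$
The matrix $\Pi(\lambda)$ is an orthogonal projection. By Lemma A.1 and (3.2), the two identities (4.1) together are equivalent to
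$$TC^+=\Pi(\mathsf a)T.$$

*Necessity and uniqueness.* Consider an invariant state which is Hadamard near $B$. By Proposition 4.1, the operator $\Pi(\mathsf a)TT^*=TC^+T^*$ is self-adjoint. So $\Pi(\mathsf a)$ commutes with $TT^*=T_RT_R^*\oplus T_LT_L^*$. Both summands commute with $\mathsf a$, so the off-diagonal entry gives
$$(\cosh\pi\mathsf a)^{-1}(T_RT_R^*-T_LT_L^*)=0.$$
This proves (1.1). Since $T$ is injective, $C^+$ is uniquely determined.

*Construction.* Assume (1.1). By Proposition 3.4, $T_R^*$ and $T_L^*$ have dense ranges. So there is a unitary $W:\mathcal H_R\to\mathcal H_L$ with $WT_R^*=T_L^*$. It satisfies $T_LW=T_R$ and $WH_R=H_LW$. We set
$$C^+=\begin{pmatrix}1&0\\0&W\end{pmatrix}\Pi(H_R/\kappa)\begin{pmatrix}1&0\\0&W^*\end{pmatrix},\qquad C^-=\mathbf 1-C^+.\tag{4.3}$$
Then $C^+$ is a projection, it commutes with $H$, and $TC^+=\Pi(\mathsf a)T$. Its diagonal entries are $(1+e^{-2\pi H_R/\kappa})^{-1}$ and $(1+e^{2\pi H_L/\kappa})^{-1}$, which are the thermal covariances. Together with the uniqueness of $C^+$, this proves (2).

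*Hadamard property.* Let $\phi\in\mathcal H$. By (4.1), the traces of $C^\pm\phi$ on both horizons lie in ${\rm Ran}\,P^\pm$. Lemma 3.2 gives ${\rm WF}(C^\pm\phi)\subset\mathcal N^\pm$ over $J(B)$.

The $\mathcal H_R$ component of $C^\pm\phi$ is a sum of terms $f(H)\phi'$ with $f$ decaying exponentially at $\mp\infty$. For the $\mathcal H_L$ component the decay is at $\pm\infty$. By Lemma 2.2,
$${\rm WF}(C^\pm\phi)\subset\{\pm\xi\cdot X\ge0\}\ \text{ over }R,\qquad{\rm WF}(C^\pm\phi)\subset\{\mp\xi\cdot X\ge0\}\ \text{ over }L.\tag{4.4}$$
Hence ${\rm WF}(C^\pm\phi)\subset\mathcal N^\pm$ over $M_{\rm reg}$. Since $(C^\pm)^{1/2}=C^\pm$, Lemma 2.1 shows that the state is Hadamard there.

Now let $X$ be space-like at $x\in R$. There is $q=(x,\xi)\in\mathcal N^-$ with $\xi\cdot X>0$. Choose $\phi\in\mathcal H$ singular at $q$. By (4.4), $C^-\phi$ is regular at $q$, so $C^+\phi$ is not. By Lemma 2.1, the state is not Hadamard near $x$. The case $x\in L$ is the same. This proves (3).

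*Wedge reflections.* It remains to show that a wedge reflection implies (1.1). The map $(U,V,y)\mapsto(-U,-V,y)$ is smooth near $B$. Being parallel, $\hat\iota$ therefore extends to $\overline R$ near $B$, and it stays parallel along $B$ and along the generators.

Over $B$, both $\hat\iota$ and $\sigma$ anticommute with $\gamma(l),\gamma(n)$ and commute with $\gamma(TB)$. Both are parallel along $B$. By Schur's lemma $\hat\iota|_B$ is a constant multiple of $\sigma$, and we normalize it to be $\sigma$. Since $\sigma$ is antisymmetric and $\sigma^2=1$, the map $\hat\iota$ reverses the sign of $\langle\cdot,\cdot\rangle$ at $B$, hence everywhere on $R$. The isometry $\iota$ reverses the time orientation. So the formula
$$W\phi=\hat\iota\circ\phi\circ\iota^{-1}$$
defines a unitary map $\mathcal H_R\to\mathcal H_L$, which commutes with the flow.

For smooth $\phi$ with data compactly supported in $\Sigma_R$, we take limits at the horizons and use $\sigma=p_l-p_n$. This gives
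$$T_lW\phi(-x)=T_l\phi(x),\qquad T_nW\phi(x)=-T_n\phi(-x)$$
for small $x>0$, and then for all $x>0$ by (3.1). By (3.2) this means $T_LW=T_R$, which implies (1.1). ∎

### 4.3. Proof of Corollary 1.3

The Kerr–Kruskal spacetime satisfies (H1) with $X=\partial_t+\Omega_{\mathscr H}\partial_\varphi$, by [GHW, Prop. C.12]. At each point of the exteriors, some field $\partial_t+c\,\partial_\varphi$ is time-like, so (H2) holds. The reflection of the two Kruskal coordinates is an isometry and $R$ is simply connected, so there is a wedge reflection. For $a\neq0$, the field $X$ is space-like outside the speed-of-light surfaces. The corollary now follows from Theorem 1.1. ∎

## 5. Static black holes

### 5.1. The optical metric

Assume now that $X=ve_0$ on $\Sigma$, where $e_0$ is the future unit normal. Then $v>0$ on $\Sigma_R$, $v<0$ on $\Sigma_L$, and $|dv|=\kappa$ on $B$. The surface $\Sigma$ is totally geodesic, and each wedge has the metric $-v^2dt^2+h$. We describe $R$; everything applies equally to $L$.

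Since $\Sigma_R$ is a Cauchy surface of $R$, the optical metric $\tilde h=v^{-2}h$ is complete [K1]. Let $d$ be its distance. By [GL, Lem. 5.2] there is a collar $]0,r_0]\times B$ in which
$$\tilde h=\frac{dr^2+k_r}{\kappa^2r^2},\qquad d\big(x_s(y),(s,y)\big)=O(s).$$
Here $k_r$ is a family of metrics on $B$, smooth up to $r=0$. The coordinate $r$ solves $|d\log r|_{\tilde h}=\kappa$ with $r=s+O(s^2)$.

Let $b=\kappa^{-1}\log r$ in the collar, and $b=\kappa^{-1}\log r_0+d(\cdot,\text{collar})$ outside it. This function is $1$-Lipschitz, and it is a proper map $\Sigma_R\to\mathbb R$ by completeness. For $y\in B$ and non-empty open $\Gamma\subset B$ we set
$$b_y(x)=\lim_{r\downarrow0}\big(d(x,(r,y))+\kappa^{-1}\log r\big),\qquad b_\Gamma=\inf_{y\in\Gamma}b_y.$$
The limit is decreasing, and $b_y\ge b$. The functions $b_\Gamma$ are $1$-Lipschitz. Let $c_y$ be the unit speed geodesic which equals $t\mapsto(e^{\kappa t},y)$ in the collar.

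**Lemma 5.1.** *Every $x\in\Sigma_R$ equals $c_y(b(x))$ for some $y$. Moreover, $x=c_y(b(x))$ if and only if $b_\Gamma(x)=b(x)$ for all open $\Gamma\ni y$. In particular $b_B=b$, and the functions $b_\Gamma$ separate points.*

**Proof.** Fix $r_1<r_0$ with $b_1:=\kappa^{-1}\log r_1<b(x)$. A shortest geodesic from $\{r=r_1\}$ to $x$ is normal to this surface and has length $b(x)-b_1$. This proves the first claim. If $x=c_y(b(x))$, then clearly $b_y(x)\le b(x)$, so $b_\Gamma(x)=b(x)$ for $\Gamma\ni y$.

Conversely, suppose $b_\Gamma(x)=b(x)$ for all $\Gamma\ni y$. Then there are $y_j\to y$, $r_j<r_1$ and unit speed curves from $(r_j,y_j)$ to $x$ along which
$$\int(1-\dot b)\,dt=\epsilon_j\to0.$$
Let $z_j$ be the first point of the $j$-th curve on $\{r=r_1\}$, reached at time $t_j$. For $t\le t_j$ we have
$$r\le r_1e^{\kappa(\epsilon_j+t-t_j)},\qquad|\dot y|^2_{k_r}=\kappa^2r^2(1-\dot b^2)\le2\kappa^2r^2(1-\dot b).$$
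By the Cauchy–Schwarz inequality, $y$ moves by $O(\sqrt{\epsilon_j})$ before time $t_j$. Hence $z_j\to(r_1,y)$. Also $d(z_j,x)\le b(x)-b_1+\epsilon_j$. So $(r_1,y)$ is a point of $\{r=r_1\}$ nearest to $x$, and therefore $x=c_y(b(x))$. ∎

### 5.2. Supports of horizon data

We identify $\mathcal H_R$ with $L^2(\Sigma_R;\mathcal S)$. Let $\mathcal H_R(\Gamma,\rho)$ be the closure of the set of vectors $T_R^*f$ with $f\in\mathfrak K$ vanishing outside $]0,e^{\kappa\rho}[\times\Gamma$.

**Lemma 5.2.** $L^2(\{b_\Gamma<\rho\})\subset\mathcal H_R(\Gamma,\rho)\subset L^2(\{b_\Gamma\le\rho\})$.

**Proof.** A solution $\phi$ is orthogonal to $\mathcal H_R(\Gamma,\rho)$ if and only if $T_R\phi=0$ on $]0,e^{\kappa\rho}[\times\Gamma$.

Suppose this holds, and let $y\in\Gamma$, $\rho'<\rho$. We combine Lemma 3.3 with (U3), applied to averages of $\phi$ over short time intervals. This shows that for small $s$ the data of $\phi$ vanish on
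$$\{x:\ d(x,x_s(y))+\kappa^{-1}\log s<\rho'\}.$$
Letting $s\to0$ and $\rho'\to\rho$, we see that they vanish on $\{b_\Gamma<\rho\}$. This is the first inclusion.

Next, let $\phi$ have smooth data compactly supported in $\{b_\Gamma>\rho\}$, and let $y\in\Gamma$. By finite speed of propagation, $\phi$ vanishes at $\Phi_tx_s(y)$ whenever $|t|+\kappa^{-1}\log s<\rho-O(s)$. Letting $s\to0$ with $se^{\kappa|t|}$ fixed, we get $T_R\phi=0$ on $]0,e^{\kappa\rho}[\times\Gamma$. This is the second inclusion. ∎

### 5.3. Proof of Theorem 1.2

By Theorem 1.1, a wedge reflection gives an invariant Hadamard state. Conversely, suppose such a state exists, and let $W$ be the unitary operator of Subsect. 4.2.

*Step 1: $W$ is local.* Since $WT_R^*=T_L^*$, the operator $W$ maps $\mathcal H_R(\Gamma,\rho)$ onto $\mathcal H_L(\Gamma,\rho)$. By Lemma 5.2,
$$L^2(\{b_\Gamma<\rho\})=\overline{\textstyle\bigcup_{\rho'<\rho}\mathcal H_R(\Gamma,\rho')},$$
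and likewise in $L$. So $W$ intertwines the spectral projections of the multiplication operators $b_\Gamma^R$ and $b_\Gamma^L$.

Consider the functions $f(b)f'(b_\Gamma)$ with $f\in C_c(\mathbb R)$ and $f'$ bounded and continuous. By Lemma 5.1 and the Stone–Weierstrass theorem, they generate $C_0(\Sigma_R)$, and similarly $C_0(\Sigma_L)$. Conjugation by $W$ is therefore an isomorphism between these algebras. It is induced by a homeomorphism $F:\Sigma_R\to\Sigma_L$ with $b_\Gamma^L\circ F=b_\Gamma^R$. By Lemma 5.1, $F$ is the identity in the collar coordinates $(r,y)$ for small $r$.

*Step 2: $F$ is an optical isometry.* Put $\alpha(\xi)=\gamma(e_0)\gamma(\xi)$ for $\xi\in T\Sigma$. On Cauchy data, the generator is
$$H=i\sum_{j=1}^3\alpha(e_j)\big(v\nabla_{e_j}+\tfrac12e_j(v)\big)+imv\,\gamma(e_0),\tag{5.1}$$
where $(e_j)$ is an $h$-orthonormal frame. Hence $[H,f]=iv\,\alpha(\nabla f)$. A real $f\in C_c(\Sigma_R)$ is thus $1$-Lipschitz for $d$ if and only if it preserves the domain of $H_R$ and $\|[H_R,f]\|\le1$; compare [C, Ch. VI].

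Since $WH_R=H_LW$, the map $F$ preserves this class of functions, and so it preserves optical distances. By the Myers–Steenrod theorem it is a smooth isometry of the optical metrics. Then $\iota(\Phi_tx)=\Phi_tF(x)$ is a conformal diffeomorphism $R\to L$. This proves the statement for $m=0$.

*Step 3: the massive case.* As $W$ intertwines the multiplication operators, it has the form $(W\phi)(Fx)=w(x)\phi(x)$. The bundle map $w$ is smooth. Indeed, by ellipticity the test spinors are the compactly supported elements of $\bigcap_k{\rm Dom}\,H^k$, and $W$ preserves these.

Comparing principal symbols shows that $w$ intertwines the volume elements $\eta=\alpha(e_1)\alpha(e_2)\alpha(e_3)$ up to sign. The first term of (5.1) commutes with $\eta$ and the second anticommutes with it. So $w$ intertwines the two terms separately.

For $m>0$, squaring the second term gives $|v|\circ F=|v|$, that is, $v\circ F=-v$. Thus $F$ preserves $h$, and $\iota$ is an isometry with $\iota_*X=X$ and $\iota_*e_0=-e_0$. The two intertwining relations now give
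$$w\gamma(e_0)=-\gamma(e_0)w,\qquad w\gamma(\xi)=\gamma(F_*\xi)w,\quad\xi\in T\Sigma_R.$$
Consequently $w^{-1}\nabla w$ commutes with Clifford multiplication, so it is a scalar one-form $\nu$. From $WH_R=H_LW$ we get $\alpha(\nu)=0$, hence $\nu=0$.

Extend $w$ to $\hat\iota$ using the flow. It is parallel along $X$ as well, because $\nabla_X$ differs from the Lie derivative by Clifford multiplication with a multiple of $dX^\flat$. Finally, $F$ is an isometry for $h$ which extends to the identity on $B$. So it maps $x_s(y)$ to $x_{-s}(y)$, and $\iota(U,V,y)=(-U,-V,y)$ near $B$. Hence $\iota$ is a wedge reflection. ∎

## 6. The Klein–Gordon field on Kruskal spacetime in a box

### 6.1. Statement

We use Kruskal coordinates $U,V$, increasing towards the future. In both wedges,
$$|V|=e^{\kappa(t+x)},\qquad|U|=e^{-\kappa(t-x)},$$
where $t$ is the Killing parameter and $x$ the tortoise coordinate. Let $M_0$ be Kruskal spacetime with the region $\{x\ge x_0\}$ of $R$ removed. Let $P=-\Box+m^2$ with $m\ge0$, and let $G_L$ be its causal propagator on $L$.

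The two-point function of an invariant Hadamard state for the Dirichlet problem would have the four properties below, however the Hadamard condition is adapted at the wall. The state need not be quasi-free.

**Theorem 6.1.** *There is no continuous sesquilinear form $\Lambda$ on $C_c^\infty(M_0)$ such that:*

1. *$\Lambda\ge0$, and $\Lambda$ is invariant under the Killing flow;*
2. *$\Lambda(f,f)=0$ whenever $f=Pw\in C_c^\infty(M_0)$, with $w\in C_c^\infty(\overline{M_0})$ vanishing on the wall;*
3. *$\Lambda(f,f')-\Lambda(f',f)=i\int fG_Lf'\,d{\rm vol}$ for real $f,f'$ supported in $L$;*
4. *$\Lambda$ is a Hadamard two-point function in a neighbourhood of $B$.*

### 6.2. Proof of Theorem 6.1

Suppose $\Lambda$ exists. Write $\Lambda(f,f)=\|\Psi(\bar f)\|^2$, where $\Psi$ is a distribution with values in a Hilbert space generated by its range. By (1), $\Psi\circ\Phi_t=e^{itK}\Psi$ for a self-adjoint operator $K$. By (4), ${\rm WF}(\Psi)\subset\mathcal N^+$ near $B$.

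We also have, for $f$ supported in a small compact neighbourhood of $B$,
$$\|\Psi(f)\|\le c\|f\|_{L^2}.\tag{6.1}$$
To see this, put $\Lambda^-(f,f)=\Lambda(\bar f,\bar f)$. Split $f=f_++f_-$ by pseudodifferential operators of order zero, with $f_\pm$ microsupported away from $\mathcal N^\mp$. Then $\Lambda(f_-,f_-)$ and $\Lambda^-(f_+,f_+)$ are given by smooth kernels. The difference $\Lambda-\Lambda^-$ is $i$ times the causal propagator, which is locally bounded on $L^2$. This gives (6.1).

Let $\psi(U,V)$ be the spherical mean of $\Psi$ multiplied by the area radius. It solves $\partial_U\partial_V\psi=q\psi$ with $q$ smooth. In both wedges this equation reads
$$\mathsf P\psi:=(\partial_t^2-\partial_x^2+\mathsf V(x))\psi=0,$$
with the same potential $\mathsf V$, which is $O(e^{2\kappa x})$ as $x\to-\infty$.

*Step 1: modes.* Let $E=\mathbf 1_I(K)$, where $I$ is a compact set not containing $0$. For $\bullet=R,L$ we have $E\psi=e^{itK}\psi_\bullet(x)$ in the corresponding wedge, and $\psi_\bullet''=(\mathsf V-K^2)\psi_\bullet$. Hence
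$$\psi_\bullet(x)=j(x,K)a_\bullet+j(x,-K)a'_\bullet,\qquad a_\bullet,a'_\bullet\in{\rm Ran}\,E.$$
Here $j(x,k)=e^{ikx}(1+O(e^{2\kappa x}))$ is the Jost solution, and the expansion can be differentiated in $x$.

*Step 2: the trace on $\{U=0\}$.* Let $\theta,\theta'\ge0$ be bump functions of $U$ with integral one and support in $[-\epsilon,\epsilon]$. Let $\varphi(V)$ be a test function supported near $0$. The primitive of $\theta-\theta'$ has $L^2$ norm $O(\sqrt\epsilon)$. So the equation and (6.1) give
$$\|\partial_V\psi((\theta-\theta')\otimes\varphi)\|\le c\sqrt\epsilon\,\|\varphi\|_{L^2}.\tag{6.2}$$
Therefore $Y(\varphi)=\lim_{\epsilon\to0}\partial_V\psi(\theta\otimes\varphi)$ exists. By invariance it exists for all $\varphi\in C_c^\infty(\mathbb R)$, and
$$Y(\varphi(e^{-\kappa t}\cdot))=e^{itK}Y(\varphi).\tag{6.3}$$

Computing the limit from inside the wedges, we find $EY=\partial_V\mathsf y$ on $\{V\ne0\}$, where
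$$\mathsf y(V)=|V|^{iK/\kappa}\big(\mathbf 1_{V>0}\,a_R+\mathbf 1_{V<0}\,a_L\big).$$
The difference $EY-\partial_V\mathsf y$ is a finite sum $\sum_kz_k\delta^{(k)}$ with $z_k\in{\rm Ran}\,E$, and it satisfies (6.3). Thus $e^{itK}z_k=e^{-k\kappa t}z_k$. Since $e^{itK}$ is unitary and $0\notin I$, all $z_k$ vanish. So $EY=\partial_V\mathsf y$ on $\mathbb R$.

*Step 3: positivity of frequencies.* Let $\hat\varphi\in C_c^\infty(]-\infty,0[)$ and $\varphi_\lambda=\bar\varphi(\lambda\,\cdot)$. Let $\zeta$ be a cutoff with small support, equal to $1$ near $V=0$. Since $\mathsf y$ is bounded, (6.3) gives
$$\|EY(\bar\varphi)\|=\lim_{\lambda\to\infty}\|EY(\zeta\varphi_\lambda)\|.$$
Fix $\theta$. By (6.2), $Y(\zeta\varphi_\lambda)$ differs from $\partial_V\psi(\theta\otimes\zeta\varphi_\lambda)$ by $O(\lambda^{-1/2})$. The latter vector tends to zero because ${\rm WF}(\Psi)\subset\mathcal N^+$. Hence $EY(\bar\varphi)=0$.

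So the Fourier transform of $\mathsf y$ is supported in $[0,\infty[$. The same is true of $\mathsf y-(V+i0)^{iK/\kappa}a_R$. This bounded function vanishes for $V>0$, and therefore vanishes identically. We conclude that $a_L=e^{-\pi K/\kappa}a_R$.

On $\{V=0\}$, the corresponding function is $|U|^{-iK/\kappa}(\mathbf 1_{U>0}\,a'_L+\mathbf 1_{U<0}\,a'_R)$. The same argument gives $a'_R=e^{\pi K/\kappa}a'_L$. Altogether,
$$\psi_L(x)=e^{-\pi K/\kappa}\psi_R(x),\qquad x<x_0.\tag{6.4}$$

*Step 4: the image of the wall.* Let $\varphi(t)$ be a real test function. Treating $x$ as the time variable, solve
$$\mathsf Pw=0,\qquad w|_{x=x_0}=0,\qquad\partial_xw|_{x=x_0}=\varphi.$$
Let $\chi(x)$ be a cutoff equal to $1$ near $x_0$, and put $f=\mathbf 1_{x<x_0}\mathsf P(\chi w)$. This is a test function on $\{x<x_0\}$. Denote by $f_R$ and $f_L$ its copies in the two wedges.

By (2), $\psi(f_R)=0$. By (6.4), $E\psi(f_L)=0$ for every $I$. Hence $\psi(f_L)\in{\rm Ker}\,K$, and so $\psi(\partial_tf_L)=0$. By (3) and the Cauchy–Schwarz inequality, $\partial_tf_L$ is then orthogonal to every space-compact solution $u$ of $\mathsf Pu=0$ in $L$. By Green's formula,
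$$0=\int(\partial_tf_L)\,u\,dt\,dx=-\int\varphi'(t)\,u(t,x_0)\,dt.$$
Since $\varphi$ is arbitrary, every such $u$ satisfies $\partial_tu(t,x_0)=0$. This is false, because there is no wall in $L$ and the Cauchy data of $u$ can be prescribed freely. ∎

## Appendix A. Spectral projections in the Mellin representation

**Lemma A.1.** *Identify $L^2(\mathbb R)$ with $L^2(\mathbb R^+)\oplus L^2(\mathbb R^+)$ by $f\mapsto(f(x),f(-x))$. Then $P^+=\Pi(A)$. If one uses $f\mapsto(f(-x),-f(x))$ instead, then $P^+=\Pi(-A)$.*

**Proof.** For $g\in C_c^\infty(\mathbb R)$, let
$$f(z)=\int g(\lambda)z^{-1/2+i\lambda}\,d\lambda.$$
The restrictions of these functions to $\mathbb R^+$ are dense in $L^2(\mathbb R^+)$, and $A$ acts on them as multiplication by $\lambda$.

Continued to the upper half-plane, $f$ belongs to the Hardy space and has boundary values $(f,-ie^{-\pi A}f)$. Continued to the lower half-plane, it belongs to the other Hardy space and has boundary values $(f,ie^{\pi A}f)$. These vectors are dense in ${\rm Ran}\,\Pi(A)$ and ${\rm Ker}\,\Pi(A)$ respectively. This proves the first claim.

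Under the second identification, the relation $f(-x)=-ie^{-\pi A}f(x)$ says that the second component is $-ie^{\pi A}$ times the first. This describes ${\rm Ran}\,\Pi(-A)$. ∎

## Appendix B. Unique continuation theorems

Let $Q$ be a second order operator on a vector bundle, with smooth coefficients and principal symbol $g^{-1}(\xi,\xi)\mathbf 1$. We apply the following results to $(\gamma^a\nabla_a-m)D$, multiplied by a non-vanishing function. The underlying Carleman estimates apply componentwise to such systems.

**(U1)** (Hörmander [Hö, Thm. 28.3.4]) Let $f$ be smooth, with $df(x_0)$ space-like. Suppose that $\ddot f<0$ at $x_0$ along every null geodesic tangent to the level set of $f$ at $x_0$. Then a smooth solution of $Qu=0$ which vanishes in $\{f<f(x_0)\}$ near $x_0$ vanishes in a neighbourhood of $x_0$.

**(U2)** (Tataru [T]; see [EINT] for systems) Suppose that the coefficients of $Q$ do not depend on $t$ and that $\partial_t$ is time-like. Then the conclusion of (U1) holds without the condition on $\ddot f$. The resulting neighbourhood depends only on $Q$, $f$ and the neighbourhood in which the hypotheses hold.

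**(U3)** (global form of (U2), see [KKL]) Suppose in addition that $g=-dt^2+\tilde h$ with $\tilde h$ complete. Then a smooth solution which vanishes near $[-T,T]\times\{x\}$ vanishes on $\{(t,x'):|t|+d(x,x')<T\}$.
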